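\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{mainTheorem}{Theorem}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sExt}{\mathcal E\!xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\title[Half-Densities and the Arc Algebra]{Half-Densities on Two-Row Springer Fibres\\ and the Arc Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

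\begin{document}

\begin{abstract}
Let $M$ be the resolved Slodowy slice at a nilpotent matrix with two Jordan blocks.
Each component of the Springer fibre is a smooth Lagrangian subvariety of $M$ whose canonical bundle has a unique square root.
We prove that the Yoneda algebra of these square roots is Khovanov's arc algebra, which settles a conjecture of Stroppel and Webster.
More strongly, we show that their Yoneda algebra on the zero fibre of a moment map $M\to\C$ is Lee's deformation of the arc algebra.
We also prove that the derived endomorphism algebra on $M$ is formal.
\end{abstract}

\maketitle

All varieties and algebras are over $\C$.
Fix integers $n\geq 2k\geq 2$, and a nilpotent $n\times n$ matrix $N$ with Jordan blocks of sizes $n-k$ and $k$.
The \emph{Springer fibre} $Y$ is the variety of complete flags preserved by $N$.
It lies in the resolved Slodowy slice $M$, a symplectic variety of dimension $2k$.

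The irreducible components $Y_a$ of $Y$ are indexed by a set $\B$ of cup diagrams.
They are iterated $\mathbb P^1$-bundles \cite{Fu}, and they are Lagrangian in $M$.
The canonical bundle of $Y_a$ has a unique square root $\cL_a$, the sheaf of \emph{half-densities}.
We regard
\[
  \cL=\bigoplus_{a\in\B}\cL_a
\]
as a coherent sheaf on $M$.
This paper determines its Yoneda algebra.

\subsection*{}
The \emph{arc algebra} $\cH$ was introduced by Khovanov \cite{Kh1}, for $n=2k$, in order to extend his link homology to tangles.
For general $k$, see \cite{St,BS}; the definition is recalled in \S\ref{sub:surgery}.

Stroppel and Webster \cite{SW} defined a convolution product on $\bigoplus_{a,b}H^\bullet(Y_a\cap Y_b)$, and showed that a suitable choice of signs yields $\cH$.
They also identified this space, up to grading shifts, with $\Ext^\bullet_M(\cL,\cL)$.
They conjectured that the Yoneda algebra is isomorphic to the convolution algebra \cite[Conjecture 42]{SW}, and checked this for one component at a time.
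They left open whether the Yoneda product is Khovanov's product or a variant of it \cite[Remark 43]{SW}.
Our first theorem proves the conjecture, with Khovanov's signs.

\begin{mainTheorem}
There is an isomorphism of graded algebras $\Ext^\bullet_M(\cL,\cL)\cong\cH$, which carries $\Ext^\bullet_M(\cL_b,\cL_a)$ onto $\cH_{ab}$ for all $a,b\in\B$.
\end{mainTheorem}

\subsection*{}
We deduce this from a stronger statement.
A one-dimensional torus acts on $M$ with finitely many fixed points.
Let $\mu:M\to\C$ be its moment map.
The hypersurface $M_0=\mu^{-1}(0)$ contains $Y$, and its singularities are ordinary double points located at the fixed points.
On the algebraic side, replacing the Frobenius algebra $\C[y]/(y^2)$ by $\C[t,y]/(y^2-t^2)$, as in the work of Lee \cite{Lee}, gives a graded $\C[t]$-algebra $\cH^t$ with $\cH^t/t\cH^t=\cH$.

\begin{mainTheorem}
There is an isomorphism of graded algebras $\Ext^\bullet_{M_0}(\cL,\cL)\cong\cH^t$, under which $t$ is the cohomology operator of the hypersurface $M_0\subset M$.
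\end{mainTheorem}

In large degrees, extensions on $M_0$ are determined by their germs at the double points.
This tells us at which fixed points a given Yoneda product vanishes.
We then show that this information determines the algebra, so that no sign has to be computed.
Using a vector field to localize coherent cohomology is an idea of Carrell and Lieberman \cite{CL}; here it is implemented with the operators of Eisenbud \cite{Ei}, which respect the Yoneda product.

\subsection*{}
Our last theorem says that there are no higher products.

\begin{mainTheorem}
The differential graded algebra $\mathrm R\!\Hom_M(\cL,\cL)$ is formal.
Consequently, the thick subcategory of $D^b\mathrm{Coh}(M)$ generated by the $\cL_a$ is equivalent to the category of perfect differential graded modules over $\cH$.
\end{mainTheorem}

\subsection*{}
We close the introduction with the related literature.
Abouzaid and Smith \cite{AS1,AS2} proved the analogues of Theorems 1 and 3 for Floer cohomology when $n=2k$, and Mak and Smith \cite{MS} treated the extended arc algebras.
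Corollary \ref{fukaya} compares the coherent and symplectic categories.
Mladenov \cite{Ml} proved formality for the half-densities on a single compact Lagrangian, along with related results for pairs.

Cautis and Kamnitzer \cite{CK} constructed Khovanov homology from coherent sheaves on closely related varieties.
Mackaay and Webster \cite{MW} compared this with other constructions by means of categorical Lie algebra actions.
Such actions suggest another approach to Theorem 1, but we know of no written proof of the conjecture, and we make no use of them.
Anno and Nandakumar \cite{AN} computed the $\Ext$ groups of a larger family of objects, and described the multiplication conjecturally, see Section \ref{sec:annular}.

\setcounter{mainTheorem}{0}

\section{The Two-Row Springer Fibre}\label{sec:geometry}
This section collects the geometry that we need.
Most of it can be found in \cite{Fu,CK,SW}.
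We include short proofs, since we need the intersections of components as schemes.
Set $m=n-2k$.

\subsection{Cup Diagrams}\label{sub:cups}
Place vertices $1,\ldots,n$ on a horizontal line.
They divide it into \emph{gaps} $0,\ldots,n$.
A \emph{cup diagram} consists of $k$ cups, each joining two vertices, and $m$ rays, running from the other vertices to infinity.
These \emph{strands} are disjoint, lie in the lower half-plane, and are considered up to isotopy.
Let $\B$ be the set of cup diagrams.
The ends of a cup have opposite parity, and the $r^{th}$ ray starts at a vertex of the same parity as $r$.

For $a,b\in\B$, let $a\overline b$ be the union of $a$ with the reflection of $b$ in the horizontal line.
Its components are circles and lines.
We call the pair $(a,b)$ \emph{compatible} if every line joins a ray of $a$ to a ray of $b$.
In that case the $r^{th}$ ray of $a$ is joined to the $r^{th}$ ray of $b$, and we set
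\[
  \ell(a,b)=\#\{\text{circles of }a\overline b\},\qquad d(a,b)=k-\ell(a,b).
\]

Let $\cT_a$ be the tree whose vertices are the regions into which $a$ cuts the half-plane, and whose edges are the strands of $a$.
Similarly, let $\cT_{ab}$ be the tree whose vertices are the regions into which $a\overline b$ cuts the plane, and whose edges are the components of $a\overline b$.
Inclusion gives morphisms of graphs $\cT_a\to\cT_{ab}\leftarrow\cT_b$.
Each tree is rooted at the region containing the gap $0$.

\subsection{Orientations}\label{sub:orient}
Let $P$ be the set of sequences $p\in\{\pm1\}^n$ with exactly $k$ entries $-1$.
We say that $p\in P$ \emph{orients} $a$ if $p_i=-p_j$ for each cup $(i,j)$ of $a$.
This forces $p_i=1$ at the rays.
Write $P_a$ for the set of orientations of $a$, and put
\[
  P_{ab}=P_a\cap P_b,\qquad P_{abc}=P_a\cap P_b\cap P_c.
\]

Call $(-1)^ip_i$ the \emph{colour} of the vertex $i$.
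An orientation of $a$ amounts to a free choice of one colour for each cup, the $r^{th}$ ray always having colour $(-1)^r$.
A line of $a\overline b$ joining two rays of the same diagram contains an odd number of cups and caps, and so cannot be oriented.
Hence $P_{ab}$ is non-empty exactly when $(a,b)$ is compatible.
The colours of the circles then identify $P_{ab}$ with the cube $\{\pm1\}^{\ell(a,b)}$.

\subsection{The Resolved Slice}
Complete $N$ to an $\mathfrak{sl}_2$-triple $(N,N^0,N^-)$ preserving the two Jordan blocks.
Let $S=N+\ker(\operatorname{ad}N^-)\subset\mathfrak{gl}_n$ be the Slodowy slice, and let
\[
  \cM=\{(X,F)\mid X\in S,\ F\text{ a complete flag in }\C^n,\ XF_i\subset F_i\text{ for all }i\}.
\]
Let $\lambda_i$ be the eigenvalue of $X$ on $F_i/F_{i-1}$.
The variety $\cM$ is projective over $S$, and the map $(\lambda_1,\ldots,\lambda_n):\cM\to\C^n$ is smooth.
Its zero fibre $M$ is a connected symplectic subvariety, of dimension $2k$, of the cotangent bundle of the flag variety.
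The components of the Springer fibre $Y=\{X=N\}\subset M$ are Lagrangian.
For these facts, see \cite{Sl,Gi}.
We write $\omega$ for the symplectic form.

Let $h$ act by $1$ on the first Jordan block, and by $-1$ on the second.
The torus $T=\{\sigma^h\mid\sigma\in\C^*\}$ acts on $\cM$.
The function
\[
  \mu(X,F)=\tr(hX)
\]
restricts to a moment map for the action on $M$.
Let $M_0\subset M$ be its zero scheme.
Since $\tr(hN)=0$, we have $Y\subset M_0$.

\begin{lemma}\label{moment}
The fixed points of $T$ on $M$ lie in $Y$, and are indexed by $P$.
They are the critical points of $\mu|_M$, and each of them is non-degenerate.
At the fixed point $p$, we have $d\mu=\sum_ip_i\,d\lambda_i$ in $T_p^*\cM$.
\end{lemma}
\begin{proof}
If $(X,F)\in M$ is fixed, then $X$ preserves both blocks.
On each block it is a nilpotent element of the slice at a regular nilpotent element, so $X=N$.
A flag stable under $N$ and $h$ is determined by the eigenvalues $p_i$ of $h$ on $F_i/F_{i-1}$, and every $p\in P$ occurs.

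The zero scheme of $d\mu|_M$ is the zero scheme of the vector field generating the action.
It is therefore smooth, which gives the second assertion.

Finally, the function $\mu-\sum p_i\lambda_i$ is $T$-invariant, and vanishes on the component of $\cM^T$ through $p$.
Hence its differential vanishes on every weight space of $T_p\cM$.
\end{proof}

\subsection{The Components}
We use the lattice model of \cite{CK}.
For $r\in\Z$, put
\[
  \Lambda_r=z^{-r}\C[[z]]\oplus\C[[z]]\subset\C((z))^2,
\]
and identify $(\C^n,N)$ with $(z^{-k}\Lambda_m/\Lambda_0,\,z)$.
Consider lattices up to multiplication by powers of $z$.
Two classes are \emph{neighbours} if they have representatives $L\subset L'\subset z^{-1}L$ with both quotients of rank one.
This relation is symmetric, and makes sense for families over any base scheme.
The neighbours of $L$ are parametrized by $\mathbb P(z^{-1}L/L)$.

A point of $Y$ is a chain $\Lambda_0=L_0\subset\cdots\subset L_n=z^{-k}\Lambda_m$ of successive neighbours.
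We attach the class of $L_i$ to the gap $i$.
For $a\in\B$, let $Y_a\subset Y$ be the closed subscheme defined by two conditions:
gaps in the same region of $a$ carry the same class, and the unbounded regions of $a$ carry the classes of $\Lambda_0,\ldots,\Lambda_m$, from left to right.
The $Y_a$ are the irreducible components of $Y$, see \cite{Fu,SW}.

The fixed point $p$ attaches the class of $\Lambda_{p_1+\cdots+p_i}$ to the gap $i$.
Hence $Y_a^T=P_a$.

\begin{lemma}\label{clean}
The scheme $Y_{ab}=Y_a\cap Y_b$ is empty unless $(a,b)$ is compatible.
In that case, it is an iterated $\mathbb P^1$-bundle of dimension $\ell(a,b)$.
\end{lemma}
\begin{proof}
If the projective scheme $Y_{ab}$ is non-empty, it has a fixed point, so $(a,b)$ is compatible.

Suppose $(a,b)$ is compatible.
A point of $Y_{ab}$, with values in any scheme, is an assignment of a lattice class to each vertex of $\cT_{ab}$, such that adjacent vertices receive neighbours, and the unbounded regions receive $\Lambda_0,\ldots,\Lambda_m$.
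The unbounded regions form a path in $\cT_{ab}$, and the prescribed classes along it are successive neighbours.
The tree is built from this path by attaching leaves, one for each circle.
Each leaf contributes a $\mathbb P^1$-bundle.
\end{proof}

\subsection{Half-Densities}
In particular, $Y_a=Y_{aa}$ is an iterated $\mathbb P^1$-bundle.
The bundles $\det(z^{-1}L_i/L_i)$ are trivial, since $z^{-1}L_i/z^{-1}L_0\cong L_i/L_0$.
It follows that
\[
  \cL_a=\bigotimes_{i\text{ the left end of a cup of }a}L_i/L_{i-1}
\]
is a square root of the canonical bundle of $Y_a$.
It is the only one, because the Picard group of $Y_a$ is torsion-free.

\begin{proposition}[cf.\ \cite{SW}]\label{additive}
Let $(a,b)$ be compatible, and put $d=d(a,b)$, $Z=Y_{ab}$.
Then $\sExt^{\,d+j}_M(\cL_b,\cL_a)\cong\Omega^j_Z$ for all $j\in\Z$, and
\[
  \sum_i\dim\Ext^i_M(\cL_b,\cL_a)\,q^i=q^d(1+q^2)^{\ell(a,b)}.
\]
\end{proposition}
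\begin{proof}
Let $\mathcal N_a$ and $\mathcal N_b$ be the normal bundles of $Z$ in $Y_a$ and $Y_b$.
Since $Z$ is smooth as a scheme, the Koszul resolution gives canonical isomorphisms \cite{CKS}
\begin{equation}\label{cks}
  \sExt^{\,d+j}_M(\cL_b,\cL_a)\cong\mathcal K\otimes{\textstyle\bigwedge^j}\big(TM|_Z/(TY_a+TY_b)\big),
\end{equation}
where $\mathcal K=\cL_b^{-1}\otimes\cL_a\otimes\det\mathcal N_a$.
The form $\omega$ identifies the quotient in \eqref{cks} with $\Omega^1_Z$, and pairs $\mathcal N_a$ perfectly with $\mathcal N_b$.
By adjunction,
\[
  \mathcal K^{\otimes2}\cong\det\mathcal N_a\otimes\det\mathcal N_b\cong\cO_Z.
\]
As the Picard group of $Z$ is torsion-free, $\mathcal K$ is trivial.

By Lemma \ref{clean}, the group $H^i(Z,\Omega^j_Z)$ vanishes for $i\neq j$, and has dimension $\binom{\ell(a,b)}j$ for $i=j$.
So the local-to-global spectral sequence degenerates for reasons of parity.
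\end{proof}

\section{The Arc Algebra and its Deformation}\label{sec:arc}
Here we define $\cH$ and $\cH^t$, and isolate two properties of $\cH^t$ which will turn out to characterize it.

\subsection{The Rings $R_{ab}$}\label{sub:rings}
Let $R=\C[t,x_1,\ldots,x_n]$, with all variables in degree $2$.
Let $R_{ab}$ be the image of the homomorphism
\[
  R\longrightarrow\prod_{p\in P_{ab}}\C[t],\qquad t\mapsto (t)_p,\quad x_i\mapsto(p_it)_p.
\]
For $f\in R_{ab}$ and $p\in P_{ab}$, we write $f(p)\in\C$ for the value at $t=1$, $x=p$.
A homogeneous element of given degree is determined by these values.

Suppose $(a,b)$ is compatible.
For a component $C$ of $a\overline b$, put $y_C=(-1)^ix_i$, where $i$ is any vertex on $C$.
By \S\ref{sub:orient}, we have $y_C=(-1)^rt$ for the $r^{th}$ line, and
\[
  R_{ab}=\C[t][\,y_C\mid C\text{ a circle}\,]/(y_C^2-t^2).
\]
In particular, the Hilbert series of $R_{ab}$ is $(1+q^2)^{\ell(a,b)}/(1-q^2)$.

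\subsection{Admissible Algebras}\label{sub:adm}
Let $E=\bigoplus_{a,b\in\B}E_{ab}$ be a graded associative $R$-algebra, with $E_{ab}E_{bc}\subset E_{ac}$, and $E_{ab}E_{b'c}=0$ for $b\neq b'$.
We call $E$ \emph{admissible} if the following hold.
\begin{enumerate}
\item If $(a,b)$ is compatible, then $E_{ab}$ is a free $R_{ab}$-module on one generator $\eta_{ab}$, of degree $d(a,b)$. Otherwise $E_{ab}=0$, and we put $\eta_{ab}=0$.
\item Write $\eta_{ab}\eta_{bc}=\phi_{abc}\,\eta_{ac}$, with $\phi_{abc}\in R_{ac}$. For $p\in P_{ac}$, we have $\phi_{abc}(p)\neq0$ if and only if $p\in P_b$.
\end{enumerate}

\subsection{Multiplication by Surgery}\label{sub:surgery}
Let $\cH^t_{ab}$ be a copy of $R_{ab}$, with $1$ placed in degree $d(a,b)$.
To multiply $\cH^t_{ab}$ by $\cH^t_{bc}$, draw $b\overline c$ above $a\overline b$, and join the corresponding rays of the two copies of $b$.
Then replace each of the $k$ facing cap--cup pairs by two vertical segments, one pair at a time, outer pairs first.

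To each intermediate diagram we attach a ring as in \S\ref{sub:rings}: it has a generator $y_C$ with $y_C^2=t^2$ for each circle, and $y_C=(-1)^rt$ for the $r^{th}$ line.
The ring of the first diagram is $R_{ab}\otimes_{\C[t]}R_{bc}$.
The steps act as follows.
\begin{itemize}
\item If a circle $C'$ merges with a component $C''$ to form $C$, substitute $y_C$ for $y_{C'}$ and $y_{C''}$.
\item If a component $C$ splits into $C'$ and $C''$, substitute $y_{C'}$ for $y_C$, and multiply by $y_{C'}+y_{C''}$. This is symmetric in $C'$ and $C''$, since $y_{C'}^2=y_{C''}^2$.
\item If the step involves two different lines, the product is zero.
\end{itemize}
This defines a product on $\cH^t=\bigoplus\cH^t_{ab}$.
At $t=0$ these are the rules of \cite{Kh1}, and, in the presence of rays, those of \cite{BS} for cup diagrams with the maximal number of cups.
Thus $\cH=\cH^t/t\cH^t$ is the arc algebra, with summands $\cH_{ab}=\cH^t_{ab}/t\cH^t_{ab}$.

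\begin{proposition}\label{arcAdm}
The algebra $\cH^t$ is admissible.
\end{proposition}
\begin{proof}
Following Lee \cite{Lee}, view the elements of each intermediate ring as $\C[t]$-valued functions on the colourings of the circles.
A merge restricts a function to the colourings in which $C'$ and $C''$ agree.
A split multiplies it by $2t$ times the colour of $C$, and extends it by zero to the colourings in which $C'$ and $C''$ disagree.
So the product is $R$-bilinear, and it vanishes at $p\in P_{ac}$ unless both ends of every cup of $b$ have the same colour, that is, unless $p\in P_b$.

Let $p\in P_{abc}$.
Then $p$ colours all the intermediate diagrams, and each step involves a single colour.
No step involves two different lines, since these would be adjacent, and so of opposite colours.
Hence the component of $\phi_{abc}$ at $p$ is
\[
  (2t)^{s_+}(-2t)^{s_-},
\]
where $s_\pm$ is the number of splits of colour $\pm$.
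In particular, it is non-zero.

The number $k_\pm$ of cups of colour $\pm$ is the same for all diagrams oriented by $p$, because the colours of the rays are prescribed.
Let $d_\pm(a,b)$ be $k_\pm$ minus the number of circles of colour $\pm$ in $a\overline b$.
There are $k_\pm$ steps of colour $\pm$; a split creates a circle and a merge destroys one.
Therefore,
\[
  2s_\pm=d_\pm(a,b)+d_\pm(b,c)-d_\pm(a,c).
\]
This formula shows that the product is independent of the order of the steps, and that it is graded and associative.
\end{proof}

\section{Rigidity of Admissible Algebras}\label{sec:rigid}
The aim of this section is Proposition \ref{rigid}, which says that there is only one admissible algebra.
The two lemmas preceding it adapt the combinatorics of crossingless matchings used in \cite{Kh2}.

\subsection{Reconnecting Two Strands}\label{sub:reconnect}
Let $\gamma,\gamma'$ be two strands of $a\in\B$, not both rays, which bound a common region.
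Surgery along a path joining them inside this region produces a new diagram $a'\in\B$.
The pair $(a,a')$ is compatible, and $d(a,a')=1$.

If $p\in P_a$ gives $\gamma$ and $\gamma'$ the same colour, then the two ends of each cup of $a'$ have the same colour.
Hence $p\in P_{a'}$.

\begin{lemma}\label{geodesic}
Let $(a,b)$ be compatible, with $d(a,b)>0$.
There exists $a'\in\B$ such that $P_{ab}\subset P_{a'}$, $d(a,a')=1$, and $d(a',b)=d(a,b)-1$.
\end{lemma}
\begin{proof}
The tree $\cT_a$ has more edges than $\cT_{ab}$, so the map $\cT_a\to\cT_{ab}$ is not injective.
A locally injective morphism of trees is injective.
Hence two strands of $a$ bound a common region, and lie in the same component of $a\overline b$.
By compatibility, they are not both rays.

Let $a'$ be obtained by reconnecting them.
Then $P_{ab}\subset P_{a'}$ by \S\ref{sub:reconnect}.
The surgery splits one circle off a component of $a\overline b$, so $\ell(a',b)=\ell(a,b)+1$.
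\end{proof}

\begin{lemma}\label{nerve}
Let $\Delta$ be the simplicial complex on $\B$ whose simplices are the sets of diagrams with a common orientation.
Then $\Delta$ is contractible.
\end{lemma}
\begin{proof}
Let $\hgt_a(i)$ be the distance in $\cT_a$ from the root to the region containing the gap $i$.
This function drops exactly at the right ends of cups, so it determines $a$.
Order $\B$ totally, in such a way that $\sum_i\hgt_a(i)$ is weakly increasing.

The \emph{parent} of a cup $\gamma$ of $a$ is the edge preceding $\gamma$ on the path from the root of $\cT_a$, if there is one.
Let $a^\gamma$ be obtained by reconnecting $\gamma$ with its parent.
This lowers the height by $2$ between the ends of $\gamma$, and leaves it unchanged elsewhere.
Thus $a^\gamma<a$.
Only one diagram has no cup with a parent, namely the one with cups $(1,2),\ldots,(2k-1,2k)$.
It is therefore the least element of $\B$.

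Fix any other $a$.
We claim that if $b<a$ is compatible with $a$, then
\begin{equation}\label{dominate}
  P_{ab}\subset P_{aa^\gamma}\quad\text{for some cup $\gamma$ of $a$ having a parent.}
\end{equation}
By \S\ref{sub:reconnect}, it suffices to find a cup of $a$ lying in the same component of $a\overline b$ as its parent.
Suppose there is none.
Different rays of $a$ lie on different lines, so the paths from the root of $\cT_a$ map to paths in $\cT_{ab}$ without backtracking.
Hence $\cT_a\to\cT_{ab}$ preserves the distance to the root.
The map $\cT_b\to\cT_{ab}$ does not increase this distance, so $\hgt_a\leq\hgt_b$.
This contradicts $b<a$, and proves \eqref{dominate}.

Let $\Delta_{\leq a}$ and $\Delta_{<a}$ be the subcomplexes induced on the indicated vertices.
The link of $a$ in $\Delta_{\leq a}$ is the nerve of the non-empty sets $P_{ab}$ with $b<a$.
Deleting a set which is contained in another one does not change the homotopy type of a nerve.
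By \eqref{dominate}, we may therefore keep only the sets $P_{aa^\gamma}$.
These have a common element, obtained by giving each cup the colour of its parent whenever it has one.
So the link is contractible, and $\Delta_{\leq a}$ is homotopy equivalent to $\Delta_{<a}$.
The lemma follows by induction.
\end{proof}

\begin{proposition}\label{rigid}
Any two admissible algebras $E$ and $E'$ are isomorphic as graded $R$-algebras, by an isomorphism carrying $E_{ab}$ onto $E'_{ab}$.
\end{proposition}
\begin{proof}
Let $\phi$ and $\phi'$ be their structure constants.
Suppose $P_{abc}\neq\emptyset$.
Then $\phi_{abc}$ and $\phi'_{abc}$ are non-zero, and are represented by homogeneous polynomials in $t,x_1,\ldots,x_n$ of polynomial degree
\[
  s(a,b,c)=\tfrac12\big(d(a,b)+d(b,c)-d(a,c)\big).
\]
In particular, $s(a,b,c)$ is a non-negative integer.
For $p\in P_{abc}$, put
\[
  \kappa_{abc}(p)=\phi_{abc}(p)/\phi'_{abc}(p)\in\C^*.
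\]
If $p$ orients $a,b,c,e$, then associativity gives
\begin{equation}\label{cocycle}
  \kappa_{abc}(p)\,\kappa_{ace}(p)=\kappa_{bce}(p)\,\kappa_{abe}(p).
\end{equation}

We show that $\kappa_{abc}$ is constant on $P_{abc}$, by induction on $d(a,b)$.
Suppose first that $d(a,b)\leq1$.
Since $s(a,b,c)+s(b,a,c)=d(a,b)$, we have $s(a,b,c)\leq1$.
If $s(a,b,c)=0$, both structure constants are scalars.
If $s(a,b,c)=1$, then $d(a,b)=1$ and $d(b,c)=d(a,c)+1$, so that
\[
  |P_{abc}|\leq|P_{bc}|=\tfrac12|P_{ac}|.
\]
In this case $\phi_{abc}$ and $\phi'_{abc}$ are affine functions on the cube $P_{ac}$, supported on $P_{abc}$.
For $p\in P_{abc}$, the affine function $\phi_{abc}-\kappa_{abc}(p)\phi'_{abc}$ is supported on fewer than half of the points of the cube.
It must be zero: a non-constant affine function takes different values at the two ends of every edge in some direction, and so is non-zero on at least half of the points.

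Now let $d(a,b)>1$, and choose $a'$ as in Lemma \ref{geodesic}.
Every $p\in P_{abc}$ orients $a'$, so \eqref{cocycle} gives
\[
  \kappa_{abc}(p)=\kappa_{a'bc}(p)\,\kappa_{aa'c}(p)/\kappa_{aa'b}(p).
\]
The right side is constant by induction.

Thus $\kappa$ is a $\C^*$-valued function on the ordered $2$-simplices of $\Delta$, repeated vertices being allowed.
It is a cocycle by \eqref{cocycle}.
By Lemma \ref{nerve}, there are constants $r_{ab}\in\C^*$ with $\kappa_{abc}=r_{ab}r_{bc}/r_{ac}$.
Both $\phi_{abc}$ and $\phi'_{abc}$ vanish off $P_{abc}$.
Hence the $R$-linear map $\eta_{ab}\mapsto r_{ab}\eta'_{ab}$ is an isomorphism of algebras.
\end{proof}

\section{Extensions on the Zero Fibre of the Moment Map}\label{sec:ext}
From now on, we write
\[
  E_{ab}=\Ext^\bullet_{M_0}(\cL_b,\cL_a),\qquad E=\bigoplus_{a,b}E_{ab}.
\]
We shall make $E$ into an admissible $R$-algebra, and deduce Theorems 1 and 2.
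By Lemma \ref{clean}, we have $E_{ab}=0$ unless $(a,b)$ is compatible.

\subsection{The Cohomology Operators}\label{sub:ops}
The ideal $I$ of $M_0$ in $\cM$ is generated by $\mu,\lambda_1,\ldots,\lambda_n$, and these form a basis of the free $\cO_{M_0}$-module $I/I^2$.
Fix an ample line bundle $\cO(1)$ on $\cM$.
By Serre vanishing, there is an $r_0$ such that for $r\geq r_0$, the map
\[
  H^0(\cM,\cO(r))\to H^0(M_0,\cO(r))
\]
is surjective, and each element of its kernel is a combination of $\mu,\lambda_1,\ldots,\lambda_n$ with coefficients in $H^0(\cM,\cO(r))$.

Choose a resolution $(\cP_\bullet,\partial)$ of $\cL_b$ on $M_0$, in which $\cP_j$ is a finite sum of copies of $\cO(-e_j)$, with $e_{j+1}-e_j\geq r_0$.
Lift it to a sequence of maps $(\widetilde\cP_\bullet,\widetilde\partial)$ on $\cM$, and write
\begin{equation}\label{square}
  \widetilde\partial^{\,2}=\mu\,\widetilde t-\sum_{i=1}^n\lambda_i\,\widetilde x_i.
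\end{equation}
Since $\widetilde\partial$ commutes with its square and $I/I^2$ is free, the restrictions of $\widetilde t$ and $\widetilde x_i$ to $M_0$ are chain maps.
They define classes $t,x_1,\ldots,x_n\in E^2_{bb}$.
Summing over $b$, we obtain elements of $E^2$, denoted by the same letters.

On each local ring of $M_0$, these are the operators of Eisenbud.
By \cite[\S1]{Ei}, up to homotopy they are there independent of the lifting, and commute with all maps of free complexes.
In particular, their germs can be computed from any free resolution, and commute with all local $\Ext$ classes.

\begin{lemma}\label{flat}
Right multiplication by $t$ is injective on $E$, and push-forward along $M_0\subset M$ induces a surjective algebra homomorphism $E\to\Ext^\bullet_M(\cL,\cL)$ with kernel $Et$.
For $(a,b)$ compatible, the Hilbert series of $E_{ab}$ is
\[
  q^{d(a,b)}(1+q^2)^{\ell(a,b)}/(1-q^2).
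\]
\end{lemma}
\begin{proof}
Restrict $\widetilde\cP_\bullet$ to $M$.
There we have $\widetilde\partial^{\,2}=\mu\widetilde t$, and $\widetilde t$ commutes with $\widetilde\partial$ because $\mu$ is not a zero divisor.
So we obtain a complex
\[
  \mathcal Q_j=\widetilde\cP_j\oplus\widetilde\cP_{j-1},\qquad D(u,v)=(\widetilde\partial u+\mu v,\ -\widetilde tu-\widetilde\partial v).
\]
The map $\mathcal Q_\bullet\to\cP_\bullet$ given by $(u,v)\mapsto u\bmod\mu$ is a surjective chain map.
A cycle in its kernel has the form $(\mu u,-\widetilde\partial u)=D(0,u)$, so the kernel is exact.
Thus $\mathcal Q_\bullet$ is a locally free resolution of $\cL_b$ on $M$.

Up to shift and sign, $\mathcal Q_\bullet|_{M_0}$ is the cone of $t$.
We obtain an exact sequence
\begin{equation}\label{les}
  \cdots\to E^{i-2}_{ab}\xrightarrow{\ t\ }E^i_{ab}\to\Ext^i_M(\cL_b,\cL_a)\to E^{i-1}_{ab}\xrightarrow{\ t\ }E^{i+1}_{ab}\to\cdots,
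\end{equation}
in which the map to $\Ext^i_M$ is push-forward.

If $i\not\equiv d(a,b)\pmod2$, then $\Ext^i_M(\cL_b,\cL_a)=0$ by Proposition \ref{additive}.
For such $i$ we have $E^i_{ab}=E^{i-2}_{ab}t$, and so $E^i_{ab}=0$ by induction.
Hence \eqref{les} breaks into short exact sequences, and the lemma follows.
\end{proof}

\subsection{The Double Points}
Fix $p\in P$.
Let $A=\cO_{M,p}$, with maximal ideal $\mathfrak m$, and let $A_0=A/(\mu)$.
The \emph{singularity category} $D_{\mathrm{sg}}(A_0)$ is the quotient of the bounded derived category of finitely generated $A_0$-modules by the perfect complexes.
Put
\[
  \widehat E_{ab}(p)=\bigoplus_{i\in\Z}\Hom_{D_{\mathrm{sg}}(A_0)}(\cL_{b,p},\cL_{a,p}[i]).
\]
This vanishes unless $p\in P_{ab}$.
Taking germs gives maps $E_{ab}\to\widehat E_{ab}(p)$, compatible with products.

Since $A_0$ is Gorenstein, $\widehat E_{ab}(p)$ agrees with $\Ext^\bullet_{A_0}(\cL_{b,p},\cL_{a,p})$ in large degrees \cite{Bu}.
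The cone of $t$ is a shift of $\cL_{b,p}\otimes^{\mathrm L}_AA_0$, which is perfect.
Hence $t$ is invertible in $D_{\mathrm{sg}}(A_0)$, and
\[
  \widehat E_{ab}(p)=\Ext^\bullet_{A_0}(\cL_{b,p},\cL_{a,p})[t^{-1}].
\]

For $(a,b)$ compatible, Lemma \ref{flat} shows that $E_{ab}$ is one-dimensional in degree $d(a,b)$.
Choose a non-zero element $\eta_{ab}$ of this degree.
The next lemma is in the spirit of Kn\"orrer periodicity \cite{Kn}.

\begin{lemma}\label{local}
Let $p\in P_{ab}$.
\begin{enumerate}
\item The $\C[t^{\pm1}]$-module $\widehat E_{ab}(p)$ is free on the germ of $\eta_{ab}$, and is annihilated by $\mathfrak m$.
\item We have $x_i=p_it$ in $\widehat E_{bb}(p)$.
\item The germ of $\eta_{ab}$ is an isomorphism in $D_{\mathrm{sg}}(A_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=d(a,b)$, and identify $\cL_{a,p}$ and $\cL_{b,p}$ with $A/J_a$ and $A/J_b$.
We first choose coordinates.
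By Lemma \ref{clean}, the image of $J_b$ in $A/J_a$ is generated by a regular sequence of length $d$.
So we may choose generators $u_1,\ldots,u_k$ of $J_b$ such that $u_1,\ldots,u_d$ is a regular sequence on $A/J_a$, and $u_j\in J_a$ for $j>d$.
Write
\[
  \mu=u_1v_1+\cdots+u_kv_k.
\]
Since $\mu\in J_a$, we have $\sum_{j\leq d}u_jv_j=0$ in $A/J_a$.
Hence there is a skew-symmetric matrix $(g_{jl})$ over $A$ with $v_j\equiv\sum_{l\leq d}g_{jl}u_l$ modulo $J_a$, for $j\leq d$.
Subtracting these sums from the $v_j$ does not change $\mu$, so we may assume that $v_1,\ldots,v_d\in J_a$.

As $p$ is a non-degenerate critical point of $\mu$, the $u_j$ and $v_j$ form a regular system of parameters of $A$.
Therefore $u_1,\ldots,u_d,v_{d+1},\ldots,v_k$ is a regular system of parameters of $A/J_a$.

Tate's resolution \cite{Ta} of $A/J_b$ over $A_0$ is
\[
  A_0\otimes{\textstyle\bigwedge}(\theta_1,\ldots,\theta_k)\otimes\bigoplus_{r\geq0}\C\epsilon_r,
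  \qquad\partial=\sum_ju_j\frac{\partial}{\partial\theta_j}+\tau\sum_jv_j\theta_j.
\]
Here $\deg\theta_j=1$, $\deg\epsilon_r=2r$, and $\tau\epsilon_r=\epsilon_{r-1}$, with $\epsilon_{-1}=0$.
Lift $u_j$ and $v_j$ to $\cO_{\cM,p}$.
The lifts satisfy
\[
  \sum_j\widetilde u_j\widetilde v_j=\mu-\sum_iw_i\lambda_i
\]
for some $w_i\in\cO_{\cM,p}$.
The left side vanishes to second order at $p$, and the $d\lambda_i$ are linearly independent, so $w_i(p)=p_i$ by Lemma \ref{moment}.
The lifted differential has square $(\mu-\sum w_i\lambda_i)\tau$.
Comparing with \eqref{square}, we find
\begin{equation}\label{localOps}
  t=\tau,\qquad x_i=w_it.
\end{equation}

Now apply $\Hom(-,A/J_a)$ to the resolution.
The result is
\[
  (A/J_a)[t]\otimes{\textstyle\bigwedge}(\theta_1^*,\ldots,\theta_k^*),
  \qquad\text{with differential}\quad\sum_{j\leq d}u_j\theta_j^*+t\sum_{j>d}v_j\frac{\partial}{\partial\theta^*_j}.
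\]
After inverting $t$, this is a Koszul complex on a regular system of parameters of $A/J_a$.
Its cohomology is annihilated by $\mathfrak m$, and is free over $\C[t^{\pm1}]$ on the cocycle $\theta_1^*\cdots\theta_d^*$.
In particular, the map
\[
  \Ext^d_{A_0}(A/J_b,A/J_a)\to\widehat E_{ab}(p)
\]
is non-zero.
The groups $\Ext^i_A(A/J_b,A/J_a)$ vanish for $i<d$, so the local version of \eqref{les} identifies the source of this map with $\Ext^d_A(A/J_b,A/J_a)$.
The image of $\eta_{ab}$ in $\Ext^d_M(\cL_b,\cL_a)$ is a non-zero global section of $\sExt^{\,d}_M(\cL_b,\cL_a)\cong\cO_{Y_{ab}}$.
Its germ therefore generates the source, and so has non-zero image in $\widehat E_{ab}(p)$.
This proves (1).
Part (2) follows from (1) and \eqref{localOps}.

For (3), put $B_j=A/(J_b,v_1,\ldots,v_j)$.
Then $B_j$ is the cone of multiplication by $v_j$ on $B_{j-1}$.
By (1), multiplication by $v_j$ is zero in $D_{\mathrm{sg}}(A_0)$ on any direct sum of shifts of $A/J_b$.
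By induction, each $B_j$ is a non-zero direct sum of shifts of $A/J_b$ in this category.
This applies in particular to the residue field $B_k$.
By symmetry, the residue field is also a non-zero direct sum of shifts of $A/J_a$.

Consequently, the identity of $A/J_a$ factors through a direct sum of shifts of $A/J_b$.
By (1), the product $\eta_{ab}\eta_{ba}$ is then a non-zero homogeneous element of $\widehat E_{aa}(p)=\C[t^{\pm1}]$, and hence a unit.
The same holds for $\eta_{ba}\eta_{ab}$, which proves (3).
\end{proof}

\begin{proposition}\label{extAdm}
The elements $t,x_1,\ldots,x_n$ are central in $E$, and make $E$ an admissible $R$-algebra.
\end{proposition}
\begin{proof}
Let $(a,b)$ be compatible.
Since $M_0$ is smooth away from $P$, the sheaf $\sExt^{\,i}_{M_0}(\cL_b,\cL_a)$ is supported on the finite set $P_{ab}$ for $i\geq2k$.
By the local-to-global spectral sequence, the map
\begin{equation}\label{localize}
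  E_{ab}\longrightarrow\bigoplus_{p\in P_{ab}}\widehat E_{ab}(p)
\end{equation}
is bijective in large degrees.
Multiplication by $t$ is injective on $E_{ab}$, so \eqref{localize} is injective in all degrees.
The germs of $t$ and $x_i$ are central, and hence these elements are central in $E$.

By parts (1) and (2) of Lemma \ref{local}, the submodule $R\eta_{ab}\subset E_{ab}$ is a free $R_{ab}$-module on $\eta_{ab}$.
By \S\ref{sub:rings} and Lemma \ref{flat}, it has the same Hilbert series as $E_{ab}$.
Thus $E_{ab}=R\eta_{ab}$, which is the first condition of \S\ref{sub:adm}.

Finally, let $p\in P_{ac}$.
If $p\in P_b$, the image of $\eta_{ab}\eta_{bc}$ in $\widehat E_{ac}(p)$ is a composite of isomorphisms between non-zero objects, by Lemma \ref{local}.
If $p\notin P_b$, it is zero, because $\cL_{b,p}=0$.
This is the second condition.
\end{proof}

We can now prove the first two theorems together.

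\begin{mainTheorem}
There is an isomorphism of graded algebras $\Ext^\bullet_M(\cL,\cL)\cong\cH$, which carries $\Ext^\bullet_M(\cL_b,\cL_a)$ onto $\cH_{ab}$ for all $a,b\in\B$.
\end{mainTheorem}

\begin{mainTheorem}
There is an isomorphism of graded algebras $\Ext^\bullet_{M_0}(\cL,\cL)\cong\cH^t$, under which $t$ is the cohomology operator of the hypersurface $M_0\subset M$.
\end{mainTheorem}

\begin{proof}[Proof of Theorems 1 and 2]
The algebras $\cH^t$ and $E$ are admissible, by Propositions \ref{arcAdm} and \ref{extAdm}.
Proposition \ref{rigid} gives an isomorphism of graded $R$-algebras $E\cong\cH^t$, carrying $E_{ab}$ onto $\cH^t_{ab}$.
This is Theorem 2.
Reducing modulo $t$ and applying Lemma \ref{flat}, we obtain Theorem 1.
\end{proof}

\section{Formality}\label{sec:formal}
To prove Theorem 3, we show that a second torus acts on $\Ext^i_M(\cL,\cL)$ with a single weight, proportional to $i$.
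Formality then follows by the usual purity argument, which goes back to Deligne.

\subsection{The Scaling Action}
The group $\C^*$ acts on $M$ by
\[
  \sigma\cdot(X,F)=\big(\sigma^2\operatorname{Ad}(\sigma^{-N^0})X,\ \sigma^{-N^0}F\big).
\]
This action preserves each $Y_a$, and rescales $\omega$ by $\sigma^2$.
Write $\langle j\rangle$ for the twist by the character of weight $j$, normalized so that $\omega$ gives an equivariant isomorphism $TM\cong T^*M\langle2\rangle$.

Let $G$ be the connected double cover of this group, so that its weights lie in $\frac12\Z$.
Each $\cL_a$ is linearized, being a product of tautological bundles.
After twisting by a character of $G$, we may assume that $\cL_a^{\otimes2}$ is equivariantly isomorphic to the canonical bundle of $Y_a$.

\begin{lemma}\label{pure}
The group $G$ acts on $\Ext^i_M(\cL,\cL)$ with the single weight $i$.
\end{lemma}
\begin{proof}
We use the notation of Proposition \ref{additive} and its proof.
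The isomorphism \eqref{cks} is canonical, and hence equivariant.
The quotient bundle appearing in it is $\Omega^1_Z\langle2\rangle$.
Further, $\mathcal K^{\otimes2}\cong\cO_Z\langle2d\rangle$, so that $\mathcal K\cong\cO_Z\langle d\rangle$.
It follows that
\[
  \Ext_M^{d+2j}(\cL_b,\cL_a)\cong H^j(Z,\Omega_Z^j)\langle d+2j\rangle.
\]
The connected group $G$ acts trivially on $H^j(Z,\Omega^j_Z)=H^{2j}(Z,\C)$.
\end{proof}

\begin{mainTheorem}
The differential graded algebra $\mathrm R\!\Hom_M(\cL,\cL)$ is formal.
Consequently, the thick subcategory of $D^b\mathrm{Coh}(M)$ generated by the $\cL_a$ is equivalent to the category of perfect differential graded modules over $\cH$.
\end{mainTheorem}
\begin{proof}
Choose a finite $G$-equivariant locally free resolution of each $\cL_a$, and a finite cover of $M$ by $G$-stable affine open sets.
Let $C$ be the \v Cech complex of the sheaf of endomorphisms of the sum of these resolutions.
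It is a differential graded algebra representing $\mathrm R\!\Hom_M(\cL,\cL)$, and it is the direct sum of its weight spaces $C_j$.

By Lemma \ref{pure}, the complex $C_j$ is exact for $j\notin\Z$, and has cohomology only in degree $j$ for $j\in\Z$.
The sum of the canonical truncations,
\[
  C'=\bigoplus_{j\in\Z}\tau_{\leq j}C_j,
\]
is a differential graded subalgebra of $C$.
The inclusion $C'\to C$ and the projection $C'\to\bigoplus_jH^j(C_j)$ are both multiplicative quasi-isomorphisms.
Thus $C$ is formal.

The thick subcategory generated by $\cL$ is equivalent to the category of perfect modules over $C$, see \cite{Ke}.
The second assertion now follows from Theorem 1.
\end{proof}

\begin{corollary}\label{fukaya}
Suppose $n=2k$.
The thick subcategory of $D^b\mathrm{Coh}(M)$ generated by the $\cL_a$ is equivalent to the split-closed derived category, with complex coefficients, of the Fukaya category of crossingless matching Lagrangians considered in \cite{AS1}.
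\end{corollary}
\begin{proof}
In characteristic zero, the Floer $A_\infty$-algebra of these Lagrangians is formal \cite{AS1}, and its cohomology is $\cH$ \cite{AS2}.
By Theorem 3, both categories are therefore the category of perfect modules over $\cH$.
\end{proof}

\section{An Annular Question}\label{sec:annular}
Anno and Nandakumar \cite{AN} index the simple objects in the heart of the exotic $t$-structure, for sheaves on $M$ supported on $Y$, by cup diagrams in an annulus.
They conjecture that the Yoneda algebra of these objects is an annular version of $\cH$.
The results above concern diagrams in the half-plane, and do not prove their conjecture.

It is natural to ask whether Theorem 2 has an annular analogue.
Lemma \ref{nerve} does not carry over as stated: for $n=3$ and $k=1$, the complex of annular diagrams with a common orientation is a circle.
However, the proof of Proposition \ref{rigid} uses only the vanishing of $H^2(\Delta,\C^*)$.
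Does the corresponding group vanish for annular diagrams in general?

\end{document}
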